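\documentclass[oneside,leqno,11pt]{article}
\usepackage{amssymb,amsmath,latexsym,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hq}{\mathbb{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Homogeneous Finsler Metrics of Positive Flag Curvature near
Riemannian Normal Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
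\maketitle

\begin{abstract}
It has been an open question whether a homogeneous Finsler space of positive
flag curvature must also carry a homogeneous Riemannian metric of positive
curvature. We show that it need not. The normal homogeneous metrics on the
Stiefel manifold $V_2(\R^7)$ and on $S^2\times S^3$ can be deformed to
homogeneous Finsler metrics of positive flag curvature, and those on
$V_2(\R^7)$ are reversible. We also rule out two spaces left undecided by Xu
and Ziller. This completes the classification in the reversible case in
every dimension other than $9$.
\end{abstract}

\section{Introduction}

The simply connected homogeneous Riemannian manifolds of positive sectional
curvature form a short list. M. Berger \cite{B} treated the normal
homogeneous spaces, N. Wallach \cite{Wa} the even dimensional spaces, and
S. Aloff, N. Wallach \cite{AW} and L. B\'erard-Bergery \cite{BB} the odd
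dimensional ones; see B. Wilking and W. Ziller \cite{WZ} for a complete
account. Besides the compact symmetric spaces of rank one, the list has
entries only in dimensions $6$, $7$, $12$, $13$ and $24$. The basic problem
on positive curvature in homogeneous Finsler geometry is whether the list
grows when Finsler metrics are admitted.
\smallskip

One source of homogeneous Finsler metrics is Zermelo navigation by a Killing
vector field whose centralizer is transitive. Such a field has constant
length, so it is a Clifford--Killing (CK) vector field. M. Xu and J. A. Wolf
\cite{XW1} showed that these are rare: if $G$ is compact and simple, $H$ is a
proper subgroup of positive dimension, and a nonzero element of $\fg$ defines
a CK vector field on the Riemannian normal homogeneous space $G/H$, then $G/H$
is covered by an odd dimensional sphere or by $SU(2n)/Sp(n)$. Moreover,
navigation by a Killing field does not change the values of the flag
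curvature \cite{HM}. A second source is the class of quotients of
bi-invariant Finsler metrics, but M. Xu and S. Deng \cite{XD1} found that
here positive curvature occurs only on Berger's spaces.
\smallskip

For general metrics the evidence has pointed the same way. In even
dimensions the Finsler list equals the Riemannian one, by M. Xu, S. Deng,
L. Huang and Z. Hu \cite{XDHH}. In odd dimensions, M. Xu and S. Deng
\cite{XD2} and M. Xu and W. Ziller \cite{XZ} proved the following. A simply
connected \emph{reversible} homogeneous Finsler space of positive flag
curvature either admits a homogeneous Riemannian metric of positive
curvature, or is one of the five coset spaces
\begin{equation}\label{five}
\begin{gathered}
G_2/SU(2),\qquad SU(4)/\{\diag(zA,z,\bar z^3)\},\qquad
Sp(3)/\{\diag(z,z,q)\},\\
Sp(2)/\{\diag(z,z)\},\qquad Sp(2)/\{\diag(z,z^3)\}.
\end{gathered}
\end{equation}
Here $z\in U(1)$, $A\in SU(2)$, $q\in Sp(1)$, and $SU(2)\subset G_2$ belongs
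to a long root, so that $G_2/SU(2)$ is the Stiefel manifold $V_2(\R^7)$. As
far as we know, none of the five cases has been decided, and no example
outside the Riemannian list has been found, reversible or not.
\smallskip

Recall that a Finsler metric $F$ is a smooth field of strongly convex norms
on the tangent spaces, and that it is \emph{reversible} if $F(-y)=F(y)$. A
\emph{flag} is a tangent $2$--plane with a nonzero vector in it, and the flag
curvature is the analogue of the sectional curvature. We prove the following.

\begin{theorem}\label{main}
\begin{description}
\item{\rm (1)} The space $V_2(\R^7)=G_2/SU(2)$ admits reversible
$G_2$--invariant Finsler metrics of positive flag curvature.
\item{\rm (2)} The space $S^2\times S^3=(SU(2)\times SU(2))/\Delta U(1)$
admits invariant Finsler metrics of positive flag curvature.
\item{\rm (3)} The spaces $SU(4)/\{\diag(zA,z,\bar z^3)\}$ and
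$Sp(3)/\{\diag(z,z,q)\}$ admit no reversible invariant Finsler metric of
positive flag curvature.
\end{description}
The metrics in {\rm (1)} and {\rm (2)} can be chosen arbitrarily
$C^\infty$--close to a Riemannian normal homogeneous metric.
\end{theorem}

In dimensions $11$ and $5$ the Riemannian list contains only spheres. So the
manifolds in (1) and (2) are not even homotopy equivalent to members of that
list. By \cite{XZ}, the metrics in (2) cannot be reversible. There are two
further consequences.

\begin{corollary}\label{classification}
Let $M$ be a compact simply connected manifold with $2\leqq\dim M\neq 9$.
Then $M$ admits a reversible homogeneous Finsler metric of positive flag
curvature if and only if $M$ admits a homogeneous Riemannian metric of
positive curvature or is diffeomorphic to $V_2(\R^7)$.
\end{corollary}

\begin{corollary}\label{s2s2}
There is a Finsler metric of positive flag curvature on $S^2\times S^2$ that
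is invariant under the diagonal action of $SO(3)$.
\end{corollary}

W.-Y. Hsiang and B. Kleiner \cite{HK} proved that a positively curved
Riemannian metric on $S^2\times S^2$ has no nonzero Killing field. Corollary
\ref{s2s2} shows that their theorem fails in Finsler geometry. On the other
hand, we do not decide the two $9$--dimensional spaces in (\ref{five}), and
the classification without reversibility remains open.
\smallskip

Our method is to perturb a normal homogeneous metric. Its flags of zero
curvature come from commuting pairs, but it is not enough to make those
particular flags positive; the work of M. Xu and J. A. Wolf \cite{XW2} on
$Sp(2)/U(1)$ illustrates this. We therefore expand the curvature to third
order, uniformly in the flag. For commuting pairs and Riemannian metrics,
such expansions are due to J. Huizenga and K. Tapp \cite{HT} and to
L. Schwachh\"ofer and K. Tapp \cite{ST}. In (1) we combine the classical
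device of shrinking the fibers of a homogeneous fibration with a generic
quartic term. In (2) the leading term of the perturbation is navigation by a
CK vector field. Part (3) rests on a Finsler version of an obstruction due to
Wilking; see \cite{WZ}.
\smallskip

Section 2 fixes the notation and gives a formula for the flag curvature.
Section 3 contains the expansion and a criterion for positive curvature.
Parts (1), (2) and (3) of Theorem \ref{main} are proved in Sections 4, 5 and
6 respectively.

\section{Notations about homogeneous Finsler spaces}

Throughout, $G$ is a compact connected Lie group and $H$ is a closed
subgroup. We choose a bi-invariant inner product $\ip{\cdot}{\cdot}$ on $\fg$
and write $\fg=\fh+\fm$ with $\fm=\fh^\perp$. Subscripts, as in $x_\fh$ and
$x_\fm$, denote orthogonal projections. We identify $\fm$ with both the
tangent and the cotangent space of $M=G/H$ at the base point.
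\smallskip

An invariant Finsler metric $F$ is determined by its Hamiltonian
$E=\frac12(F^*)^2$, where $F^*$ is the dual norm. The possible Hamiltonians
are the $\Ad(H)$--invariant smooth functions on $\fm\setminus\{0\}$ that are
positively homogeneous of degree $2$ and have positive definite Hessian. The
metric is reversible exactly when $E$ is even, and $E=\frac12|u|^2$ gives the
normal homogeneous metric. For $0\ne u\in\fm$ put
$$
\xi=\nabla E(u),\qquad B=\mathrm{Hess}\,E(u),\qquad \Gamma=B^{-1}.
$$
Then $\xi=Bu$, the map $u\mapsto\xi$ is a diffeomorphism of
$\fm\setminus\{0\}$, and the fundamental tensor of $F$ at $\xi$ is
$\ip{\Gamma\,\cdot}{\cdot}$. Invariance of $E$ gives the first identity
below, and the other two follow from it by differentiation:
\begin{equation}\label{invariance}
[u,\xi]_\fh=0,\qquad [\xi,v]_\fh=[u,Bv]_\fh,\qquad B[k,u]=[k,\xi]
\qquad (v\in\fm,\ k\in\fh).
\end{equation}

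Lift a geodesic to a curve $g(t)$ in $G$ with $g^{-1}\dot g\in\fm$, and let
$u(t)\in\fm$ represent its covector. The momentum $\Ad(g)u$ is conserved, so
\begin{equation}\label{geodesic}
g^{-1}\dot g=\xi,\qquad \dot u=[u,\xi].
\end{equation}
Vector fields along the geodesic are represented by curves $y(t)$ in $\fm$.
We write
$$
\Omega y=[u,y]_\fm,\qquad \partial y=\dot y+[\xi,y]_\fm,\qquad
T'=\partial\circ T-T\circ\partial
$$
for a curve $T$ of endomorphisms of $\fm$. The operator $\Omega$ is skew, and
$\partial$ is compatible with $\ip{\cdot}{\cdot}$. So the prime preserves
symmetry and skew symmetry.
\smallskip

Let $R$ be the Riemann curvature operator of $F$ at $\xi$, and set
$$
\cK(u,v)=\ip{\Gamma R\,Bv}{Bv}.
$$
If $u$ and $v$ are independent, the flag curvature of the plane
$\R\xi+\R Bv$ with pole $\xi$ is a positive multiple of $\cK(u,v)$. Thus $F$
has positive flag curvature if and only if $\cK(u,v)>0$ for all orthonormal
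pairs $u,v\in\fm$. A general curvature formula for homogeneous Finsler spaces
is due to L. Huang \cite{Hu}. We need one in Hamiltonian form, and derive it
directly.

\begin{lemma}\label{formula}
For every invariant Finsler metric on $G/H$,
\begin{align*}
\cK(u,v)={}&\tfrac12\ip{B''v}{v}-\tfrac34\ip{\Gamma B'v}{B'v}
+\tfrac12\ip{B'v}{\Omega Bv}\\
&+\tfrac14\ip{B\Omega Bv}{\Omega Bv}+\ip{[\xi,v]_\fh}{[\xi,Bv]_\fh}.
\end{align*}
\end{lemma}

\begin{proof}
Take a family of solutions of (\ref{geodesic}) with parameter $s$, and write
$g^{-1}g_s=y+k$ with $y\in\fm$ and $k\in\fh$. Then $y$ is a Jacobi field, and
all Jacobi fields arise in this way. We have
$Bu_s=\xi_s=\dot y+\dot k+[\xi,y+k]$. By (\ref{invariance}) the
$\fm$--component of this equation is $\partial y=B(u_s+[k,u])$. Hence
$$
\mu:=\Ad(g)^{-1}\big(\Ad(g)u\big)_s=u_s+[y+k,u]=\Gamma\partial y-[u,y].
$$
Its components are $\mu_\fm=\Gamma\partial y-\Omega y$ and
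$\mu_\fh=-[\xi,\Gamma y]_\fh$. Since $\Ad(g)\mu$ does not depend on $t$, we
have $\dot\mu+[\xi,\mu]=0$. The $\fm$--component of this is the Jacobi
equation
$$
\partial(\Gamma\partial y-\Omega y)+Qy=0,\qquad\text{where }
Qy=-[\xi,[\xi,\Gamma y]_\fh].
$$
The Jacobi equation of a Finsler metric is $D_t^2y+Ry=0$, where $D_t$ is the
covariant derivative with the velocity as reference vector
\cite[Chapter 5]{BCS}. A second order linear equation can be written in the
form $(\partial+N)^2y+Ry=0$ in only one way. Therefore
$$
N=\tfrac12B(\Gamma'-\Omega),\qquad R=B(Q-\Omega')-N'-N^2.
$$
Now $\Gamma N'=\frac12(\Gamma''-\Omega')-\Gamma'N$ and
$\ip{\Gamma N^2y}{y}=\frac12\ip{Ny}{(\Gamma'+\Omega)y}$. Because $\Omega'$ is
skew, we get
$$
\ip{\Gamma Ry}{y}=\tfrac14\ip{B(\Gamma'-\Omega)y}{(\Gamma'-\Omega)y}
-\tfrac12\ip{\Gamma''y}{y}+\ip{[\xi,\Gamma y]_\fh}{[\xi,y]_\fh}.
$$
Put $y=Bv$. Then $\Gamma'y=-\Gamma B'v$ and
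$\ip{\Gamma''y}{y}=2\ip{\Gamma B'v}{B'v}-\ip{B''v}{v}$, and the formula
follows.
\end{proof}

The next special case is all that we need for the non-existence results.

\begin{lemma}\label{triple}
Suppose that $u$, $\xi$ and $v$ commute with each other. Put $b=[u,Bv]$ and
$c=[\xi,Bv]_\fm$. Then $b\in\fm$ and
$$
\cK(u,v)=\tfrac14\ip{Bb}{b}+\tfrac12\ip{b}{c}-\tfrac34\ip{\Gamma c}{c}.
$$
\end{lemma}

\begin{proof}
By (\ref{invariance}), $b_\fh=[\xi,v]_\fh=0$. By (\ref{geodesic}), $u$ is
constant along the geodesic. So $B'=[X,B]$ and $B''=[X,B']$, where $X$ is the
skew operator $y\mapsto[\xi,y]_\fm$. Since $Xv=0$, we have $B'v=c$ and
$\ip{B''v}{v}=0$. Now apply Lemma \ref{formula}.
\end{proof}

\section{Flag curvature near a normal homogeneous metric}

Let $h$ be a smooth $\Ad(H)$--invariant function on $\fm\setminus\{0\}$,
positively homogeneous of degree $2$. For small $\ep$, the function
$$
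E_\ep(u)=\tfrac12|u|^2+\ep\,h(u)
$$
is the Hamiltonian of an invariant Finsler metric $F_\ep$, and $F_\ep$
converges smoothly to the normal homogeneous metric as $\ep\to0$. For an
orthonormal pair $u,v\in\fm$ we write
$$
\nu=\nabla h(u),\quad S=\mathrm{Hess}\,h(u),\quad \eta=Sv,\quad
b=[u,\eta]_\fm,\quad \chi=[\nu,v]_\fh.
$$
Thus $\xi=u+\ep\nu$ and $B=1+\ep S$. As in (\ref{invariance}),
\begin{equation}\label{chi}
[u,\nu]_\fh=0,\qquad \chi=[u,\eta]_\fh.
\end{equation}
The equations
\begin{equation}\label{slow}
\frac{du}{d\tau}=[u,\nu]_\fm,\qquad \frac{dv}{d\tau}=[v,\nu]_\fm
\end{equation}
define a flow on the compact manifold of orthonormal pairs. With derivatives
taken along this flow, define
\begin{equation}\label{kappa}
\kappa=\frac12\frac{d^2}{d\tau^2}\ip{Sv}{v}+\ip{Sb}{b}-\ip{b}{w},
\qquad\text{where } w=\frac{d\eta}{d\tau}+[\nu,\eta]_\fm.
\end{equation}

\begin{lemma}\label{expansion}
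Let $r=|[u,v]|$. The curvature of $F_\ep$ satisfies
\begin{align*}
\cK(u,v)={}&\tfrac14r^2+\tfrac34\big|[u,v]_\fh+2\ep\chi\big|^2
+\ep^3\big(\kappa+\ip{\chi}{[\nu,\eta]}\big)\\
&+O(\ep r^2+\ep^2r+\ep^4)
\end{align*}
as $\ep\downarrow0$, uniformly over all orthonormal pairs $u,v\in\fm$.
\end{lemma}

\begin{proof}
If $T(u)$ is an endomorphism of $\fm$ depending smoothly on $u$, then
$T'=[\Omega,T]+\ep DT$, where
$$
(DT)y=dT([u,\nu])\,y+[\nu,Ty]_\fm-T[\nu,y]_\fm.
$$
By (\ref{slow}), $(DS)v=w$ and
$\ip{(D^2S)v}{v}=\frac{d^2}{d\tau^2}\ip{Sv}{v}$. Write $a=[u,v]_\fm$ and
$c=[u,v]_\fh$, so that $r^2=|a|^2+|c|^2$. Then
\begin{gather*}
B'v=\ep(b-Sa)+\ep^2w,\qquad \Omega Bv=a+\ep b,\\
[\xi,v]_\fh=c+\ep\chi,\qquad [\xi,Bv]_\fh=c+2\ep\chi+\ep^2[\nu,\eta]_\fh,\\
B''=\ep[\Omega,[\Omega,S]]+\ep^2\big(2[\Omega,DS]+[D\Omega,S]\big)
+\ep^3D^2S.
\end{gather*}
Since $\Omega$ is skew and $S$ and $DS$ are symmetric,
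$$
\tfrac12\ip{[\Omega,[\Omega,S]]v}{v}=-\ip{a}{b}+\ip{Sa}{a},\qquad
\ip{[\Omega,DS]v}{v}=-2\ip{a}{w}.
$$
The Jacobi identity gives $(D\Omega)v=[u,\chi]-[\nu,c]$. As $D\Omega$ is
skew, it follows from (\ref{chi}) that
$$
\tfrac12\ip{[D\Omega,S]v}{v}=-\ip{\eta}{(D\Omega)v}=|\chi|^2+O(r).
$$
Modulo $O(\ep r^2+\ep^2r+\ep^4)$, the five terms in Lemma \ref{formula} are
therefore, in order,
\begin{align*}
&-\ep\ip{a}{b}+\ep^2|\chi|^2+\tfrac12\ep^3\ip{(D^2S)v}{v},\\
&-\tfrac34\ep^2|b|^2+\tfrac34\ep^3\ip{Sb}{b}-\tfrac32\ep^3\ip{b}{w},\\
&\tfrac12\ep\ip{a}{b}+\tfrac12\ep^2|b|^2+\tfrac12\ep^3\ip{b}{w},\\
&\tfrac14|a|^2+\tfrac12\ep\ip{a}{b}+\tfrac14\ep^2|b|^2
+\tfrac14\ep^3\ip{Sb}{b},\\
&|c|^2+3\ep\ip{c}{\chi}+2\ep^2|\chi|^2+\ep^3\ip{\chi}{[\nu,\eta]}.
\end{align*}
In the sum, the terms in $\ep\ip{a}{b}$ and in $\ep^2|b|^2$ cancel. Finally,
$|c|^2+3\ep\ip{c}{\chi}+3\ep^2|\chi|^2=\frac14|c|^2+\frac34|c+2\ep\chi|^2$.
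\end{proof}

Consider the compact sets
$$
\cZ=\{(u,v)\text{ orthonormal in }\fm\mid [u,v]=0\},\qquad
\Sigma=\{(u,v)\in\cZ\mid\chi=0\}.
$$
The first consists of the flat flags of the normal homogeneous metric. The
second depends on $h$. Both of our constructions use the following criterion.

\begin{proposition}\label{criterion}
If $\kappa>0$ on $\Sigma$, then $F_\ep$ has positive flag curvature for all
sufficiently small $\ep>0$.
\end{proposition}

\begin{proof}
The first two terms in Lemma \ref{expansion} form a positive definite
quadratic form in $([u,v],\ep\chi)$. The error $O(\ep^2r)$ is at most an
arbitrarily small multiple of $r^2$ plus $O(\ep^4)$. So there are constants
$c_0,C_0>0$ such that, for small $\ep>0$,
$$
\cK\geqq c_0(r^2+\ep^2|\chi|^2)+\ep^3\tilde\kappa-C_0\ep^4,\qquad
\tilde\kappa=\kappa+\ip{\chi}{[\nu,\eta]}.
$$
The continuous function $\tilde\kappa$ is positive on $\Sigma$. Hence it has a
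positive lower bound on some open neighborhood of $\Sigma$ in the manifold of
orthonormal pairs, and there $\cK>0$ for small $\ep$. On the compact
complement of that neighborhood, $r^2+|\chi|^2$ has a positive lower bound
$c_1$, and $\cK\geqq c_0c_1\ep^2-O(\ep^3)$.
\end{proof}

\section{Proof of Theorem \ref{main} for $\fg=\fg_2$}

In this section $G=G_2$, and $H=SU(2)$ is the long root factor of the
symmetric subgroup $K=SO(4)$. Let $\fs\cong\mathfrak{su}(2)$ be the other
ideal of the Lie algebra of $K$. Then
$$
\fg=\fh+\fs+\fp,\qquad \fm=\fs+\fp.
$$
We use the following standard facts. The symmetric space $G_2/SO(4)$ has rank
$2$, and its restricted roots have multiplicity $1$. As an $\fs$--module,
$\fp$ is the real $8$--dimensional space underlying the irreducible
representation on $\C^4$. Its commuting algebra is $\Hq$, and $H$ acts on
$\fp\cong\Hq^2$ by the unit quaternion scalars. In particular, for
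$x,y\in\fp$,
\begin{equation}\label{quat}
[x,y]_\fh=0\quad\text{if and only if}\quad y\perp(\mathrm{Im}\,\Hq)x.
\end{equation}

\begin{lemma}\label{flats}
If $u,v\in\fm$ are independent and commute, then $u,v\in\fp$.
\end{lemma}

\begin{proof}
After a change of basis in $\R u+\R v$ we may assume $u_\fs\perp v_\fs$. Put
$x=u_\fp$ and $y=v_\fp$. The $\fp$-- and $\fh$--components of $[u,v]=0$ are
$$
[u_\fs,y]=[v_\fs,x],\qquad [x,y]_\fh=0.
$$
Nonzero elements of $\fs$ act invertibly on $\fp$. So if exactly one of
$u_\fs$, $v_\fs$ were zero, then $u$ or $v$ would be zero. Suppose that both
are nonzero. Rescale $u$ and $v$ so that $L_1=u_\fs$, $L_2=v_\fs$ and
$L_3=\frac12[L_1,L_2]$ satisfy $[L_1,L_2]=2L_3$ cyclically. There is an
isometry $\fp\cong\C^4$ under which they act by
$$
L_1=-i(U+U^t),\qquad L_2=U^t-U,\qquad L_3=-i\,\diag(3,1,-1,-3),
$$
where the only nonzero entries of $U$ are $U_{12}=U_{34}=\sqrt3$ and
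$U_{23}=2$. The commuting algebra is generated by $i$ and
$j:x\mapsto(\bar x_4,-\bar x_3,\bar x_2,-\bar x_1)$. The group $H$ is
transitive on the spheres of the quaternionic line $\{x_2=x_3=0\}$, so we may
assume $x_4=0$. Now the solution of $L_1y=L_2x$ is
$$
y=i\,(x_1-\rho x_3,\ -x_2,\ x_3,\ \rho x_2),\qquad \rho=4/\sqrt3.
$$
By (\ref{quat}), $y$ is orthogonal to $ix$, $jx$ and $ijx$. This means
$$
|x_1|^2-|x_2|^2+|x_3|^2=\rho\,\mathrm{Re}(\bar x_1x_3),\qquad
x_2(2x_3-\rho x_1)=0.
$$
If $x_2\neq0$, these equations give $|x_2|^2=-\frac13|x_1|^2$, which is
impossible. So $x_2=0$, and the first equation gives
$$
\ip{L_3x}{y}=-3|x_1|^2+3\rho\,\mathrm{Re}(\bar x_1x_3)+|x_3|^2=4|x_3|^2.
$$
Then $\ip{[u,v]}{L_3}=2|L_3|^2+\ip{L_3x}{y}>0$, contrary to $[u,v]=0$.
\end{proof}

Thus $\cZ$ is the set of orthonormal bases of the Cartan subspaces of $\fp$.
If $(u,v)\in\cZ$, then (\ref{quat}) gives an orthogonal decomposition
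\begin{equation}\label{basis}
\fp=\Hq u+\Hq v.
\end{equation}
Let $\mathcal P$ be the vector space of $H$--invariant homogeneous quartic
polynomials on $\fp$. For $f\in\mathcal P$ and $C>0$ we take
\begin{equation}\label{h-g2}
h(u)=\frac{f(u_\fp)}{|u|^2}+\frac C2\,|u_\fs|^2.
\end{equation}
This function is even and $H$--invariant, and it is unchanged by
$u_\fs\mapsto-u_\fs$. Hence for $(u,v)\in\cZ$ the vectors $\nu$ and $\eta$
lie in $\fp$. They do not depend on $C$, and modulo $\fa=\R u+\R v$ they are
$\nabla f(u)$ and $\mathrm{Hess}\,f(u)\,v$ respectively.

\begin{lemma}\label{generic}
There exists $f\in\mathcal P$ such that $\chi$ and $[u,\eta]$ do not both
vanish at any point of $\cZ$.
\end{lemma}

\begin{proof}
For $(u,v)\in\cZ$ consider the linear map
$\ell_{u,v}:f\mapsto(\chi,[u,\eta])$ on $\mathcal P$. We first show that its
rank is at least $5$. By (\ref{basis}), write $x\in\fp$ as
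$x=\alpha u+\beta v$ with $\alpha,\beta\in\Hq$. For $\lambda\in\Hq$, the
quadratic form $Q_\lambda(x)=\mathrm{Re}(\alpha\lambda\bar\beta)$ is
$H$--invariant, with $Q_\lambda(u)=0$ and $\nabla Q_\lambda(u)=\lambda v$.
Let $\lambda\in\mathrm{Im}\,\Hq$.

For $f=|x|^2Q_\lambda$ we get $\chi=[\lambda v,v]_\fh$. By (\ref{quat}) this
is an injective function of $\lambda$. For $f=Q_1Q_\lambda$ we get $\chi=0$
and $[u,\eta]=[u,\lambda v]$. Only one pair of restricted roots can vanish on
$u$, so the centralizer of $u$ in $\fp$ has dimension at most $3$. It
contains $\fa$, which is orthogonal to $(\mathrm{Im}\,\Hq)v$. Hence
$\lambda\mapsto[u,\lambda v]$ has rank at least $2$, and $\ell_{u,v}$ has
rank at least $5$.

All Cartan subspaces are conjugate under $K=H\cdot\exp\fs$. So every point of
$\cZ$ is $H$--conjugate to a point of the set $\cZ_0$ obtained by applying
$\exp\fs$ to the orthonormal bases of one fixed Cartan subspace. This is a
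semialgebraic set of dimension at most $4$. Consequently the semialgebraic
set
$$
\{(u,v,f)\in\cZ_0\times\mathcal P\mid\ell_{u,v}(f)=0\}
$$
has dimension at most $\dim\mathcal P-1$, and its projection is not all of
$\mathcal P$. Any $f$ outside that projection has the required property on
$\cZ_0$, and by $H$--invariance on $\cZ$.
\end{proof}

Fix such an $f$. The set $\Sigma$ does not depend on $C$. Let
$(u,v)\in\Sigma$. Then $[\nu,u]_\fh=[\nu,v]_\fh=0$, so (\ref{quat}) and
(\ref{basis}) force $\nu\in\fa$. Thus $\nu$ commutes with $u$ and $v$, and
$(u,v)$ is a fixed point of the flow (\ref{slow}). Next, $[u,\eta]$ lies in
$\fh+\fs$, and its $\fh$--component is $\chi=0$. So $b=[u,\eta]\in\fs$, and
$b\ne0$ by Lemma \ref{generic}. Let $S_0$ be the Hessian of the first term of
(\ref{h-g2}). Then (\ref{kappa}) becomes
$$
\kappa=C|b|^2+\ip{S_0b}{b}-\ip{b}{[\nu,\eta]}\qquad\text{on }\Sigma.
$$
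Here $b$, $S_0$, $\nu$ and $\eta$ are continuous and independent of $C$, and
$|b|$ has a positive minimum on the compact set $\Sigma$. So $\kappa>0$ on
$\Sigma$ when $C$ is large. Proposition \ref{criterion} now yields the
following.

\begin{proposition}\label{prop-g2}
Let $h$ be given by {\rm (\ref{h-g2})}, with $f$ as in Lemma
{\rm \ref{generic}} and $C$ large. For all small $\ep>0$, the metric $F_\ep$
on $G_2/SU(2)$ is reversible and has positive flag curvature.
\end{proposition}

\section{Proof of Theorem \ref{main} for $\fg=\fa_1\oplus\fa_1$}

Now let $G=SU(2)\times SU(2)$, and let $H$ be the diagonal circle. We view
$\mathfrak{su}(2)$ as Euclidean $\R^3=\C+\R e$ with the cross product, so
that $[e,x]=ix$ for $x\in\C$. Then
$$
\fh=\R(e,e),\qquad \fm=\R W+\fp,\qquad\text{where } W=(e,-e)
\text{ and }\fp=\C\oplus\C.
$$
The vector $W$ is fixed by $H$. It defines a $G$--invariant Killing field on
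the normal homogeneous space $G/H$, which is a CK vector field.
\smallskip

A $2$--dimensional abelian subalgebra of $\fg$ is spanned by vectors
$(n_1,0)$ and $(0,n_2)$, and it lies in $\fm$ exactly when $n_1,n_2\in\C$. So
$\cZ$ consists of the pairs
\begin{equation}\label{param}
u=(\cos\phi\;e^{i\theta_1},\ \sin\phi\;e^{i\theta_2}),\qquad
v=\partial u/\partial\phi\qquad(\phi,\theta_1,\theta_2\in\R).
\end{equation}
Let $f$ be a smooth $H$--invariant function on $\fp$. At the point $u$ of
(\ref{param}), its value depends only on $\phi$ and
$\theta=\theta_2-\theta_1$, and we write it as $f(\phi,\theta)$. For
$\delta>0$ we take
\begin{equation}\label{h-s2s3}
h(u)=|u|\,\ip{W}{u}+\delta\,k(u),\qquad\text{where }
k(u)=|u|^2f(u_\fp/|u|).
\end{equation}
The first term is the first order effect of navigation by $W$.

\begin{lemma}\label{linear}
At the points {\rm (\ref{param})} of $\cZ$ we have, uniformly as
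$\delta\to0$,
$$
\kappa=2\delta\,\Lambda f+O(\delta^2),\qquad\text{where }
\Lambda=\partial_\theta^2(\partial_\phi^2+1).
$$
Moreover $\ip{\chi}{(e,e)}=-2\delta f_\theta/\sin2\phi$ whenever
$\sin 2\phi\neq0$.
\end{lemma}

\begin{proof}
Write $z=\ip{W}{u}$ and $S_1=\mathrm{Hess}\,k(u)$. For any orthonormal pair
$u,v\in\fm$,
$$
\nu=W+zu+\delta\nabla k,\qquad \eta=\ip{W}{v}u+zv+\delta S_1v,\qquad
\ip{Sv}{v}=z+\delta\ip{S_1v}{v}.
$$
Start the flow (\ref{slow}) at a point of $\cZ$. If $\delta=0$, the solution
stays in $\cZ$, with $\phi$ constant and $d\theta/d\tau=2$, and $\eta$
vanishes along it. For general $\delta$, the solution and its derivatives
differ from this one by $O(\delta)$. Hence $b$ and $w$ are $O(\delta)$, and
the last two terms of (\ref{kappa}) are $O(\delta^2)$.

On $\cZ$, homogeneity of $k$ gives $\ip{S_1v}{v}=f_{\phi\phi}+2f$. Along the
flow,
$$
\frac{dz}{d\tau}=\ip{W}{[u,\nu]}=-\delta\,dk([u,W]),
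$$
and on $\cZ$ we have $dk([u,W])=2f_\theta$. Therefore
$$
\frac{d^2}{d\tau^2}\ip{Sv}{v}=-4\delta f_{\theta\theta}
+4\delta(f_{\phi\phi}+2f)_{\theta\theta}+O(\delta^2)
=4\delta\,\Lambda f+O(\delta^2).
$$
This proves the first assertion. For the second, $z=0$ on $\cZ$ and
$[W,v]\in\fm$, so $\ip{\chi}{(e,e)}=-\delta\,dk(iv)$. Finally
$iv=-\tan\phi\;\partial u/\partial\theta_1
+\cot\phi\;\partial u/\partial\theta_2$, so
$dk(iv)=(\tan\phi+\cot\phi)f_\theta$.
\end{proof}

We now write down a suitable $f$. Define smooth $H$--invariant real functions
$x,y$ of $(w_1,w_2)\in\fp$ by
$x+iy=2\bar w_1w_2\,e^{-i(|w_1|^2-|w_2|^2)}$. In the coordinates
(\ref{param}),
$$
x=\sin2\phi\,\cos\vartheta,\qquad y=\sin2\phi\,\sin\vartheta,\qquad
\text{where }\vartheta=\theta-\cos2\phi.
$$
For $C>0$ put
\begin{equation}\label{f-s2s3}
f=f_0+\frac{Cy^4}{1+64C^2y^4},\qquad\text{where } f_0=x-\tfrac14x^2.
\end{equation}

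\begin{lemma}\label{explicit}
For this $f$ and any $\delta>0$, the set $\Sigma$ is given by
$\sin\vartheta=0$. If $C$ is large, then $\Lambda f>0$ on $\Sigma$.
\end{lemma}

\begin{proof}
Since $x_\theta=-y$ and $y_\theta=x$, we have $f_\theta=-my$ with
$$
m=1-\frac x2-\frac{4Cxy^2}{(1+64C^2y^4)^2}.
$$
Here $|x|\leqq1$ and $1+64C^2y^4\geqq16Cy^2$, so $m\geqq\frac14$. By Lemma
\ref{linear} and continuity, $\ip{\chi}{(e,e)}=2\delta m\sin\vartheta$ on all
of $\cZ$. This identifies $\Sigma$.

On $\Sigma$ we have $y=0$, $y_\theta=\pm\sin2\phi$ and
$y_\phi=\pm2\sin^22\phi$. The second term of (\ref{f-s2s3}) is
$Cy^4+O(y^8)$. Hence on $\Sigma$,
$$
\Lambda f=\Lambda f_0+24C\,y_\theta^2\,y_\phi^2=\Lambda f_0+96C\sin^62\phi.
$$
Where $\sin2\phi=0$ we have $\vartheta_\phi=0$. There, for every $\theta$,
$$
(\partial_\phi^2+1)x=0,\qquad (\partial_\phi^2+1)x^2=8\cos^2\vartheta,
$$
and so $\Lambda f_0=4\cos2\vartheta$. Thus $\Lambda f_0=4$ at the points of
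$\Sigma$ with $\sin2\phi=0$. Since $\Sigma$ is compact and $\Lambda f_0$ does
not depend on $C$, we get $\Lambda f>0$ on $\Sigma$ for large $C$.
\end{proof}

By Lemmas \ref{linear} and \ref{explicit}, $\kappa>0$ on $\Sigma$ when
$\delta>0$ is small. So Proposition \ref{criterion} applies again.

\begin{proposition}\label{prop-s2s3}
Let $h$ be given by {\rm (\ref{h-s2s3})} and {\rm (\ref{f-s2s3})}. Choose $C$
large, then $\delta>0$ small, and then $\ep>0$ small. The resulting metric
$F_\ep$ on $(SU(2)\times SU(2))/\Delta U(1)$ has positive flag curvature.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{s2s2}]
The map $(g_1,g_2)H\mapsto(g_1g_2^{-1},g_2U(1))$ identifies $G/H$ with
$S^3\times S^2$. A circle in the first factor of $G$ acts freely and
isometrically, with quotient $S^2\times S^2$. Give the quotient the Finsler
metric for which the projection is an isometric submersion. By the theorem of
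J. C. \'Alvarez Paiva and C. E. Dur\'an \cite{AD}, each flag curvature of the
base of an isometric submersion is at least that of a horizontal lift of the
flag. So the quotient has positive flag curvature. The second factor of $G$
commutes with the circle, and it acts on $S^2\times S^2$ through the diagonal
action of $SO(3)$.
\end{proof}

\section{Proof of Theorem \ref{main} for $\fg=\fa_3$ and $\fg=\mathfrak{c}_3$}

In this section $F$ is an arbitrary reversible invariant Finsler metric. In
each case $H$ contains an involution $s$ of $G$, and $\fm=\fs+\fp$ denotes
the decomposition into the $+1$ and $-1$ eigenspaces of $\Ad(s)$. By
reversibility, $E$ is invariant under $-\Ad(s)$. Hence
\begin{equation}\label{split}
\xi\in\fp,\quad B\fp=\fp,\quad B\fs=\fs\qquad
\text{whenever } 0\neq u\in\fp.
\end{equation}

\subsection{The case $G/H=SU(4)/\{\diag(zA,z,\bar z^3)\}$}

Take $s=\diag(-1,-1,1,1)$. Then $\fp$ consists of the matrices
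$X(P)=i\left(\begin{smallmatrix}0&P\\P^*&0\end{smallmatrix}\right)$, where $P$
is a complex $2\times2$ matrix. Let $u=X(1)$, so that
$$
[u,X(P)]=\diag(P-P^*,\,P^*-P).
$$
If this is orthogonal to $\mathfrak{su}(2)\subset\fh$, then $P-P^*$ is
scalar. If it is also orthogonal to $i\,\diag(1,1,1,-3)$, then that scalar is
zero. So for $y=X(P)\in\fp$, the condition $[u,y]_\fh=0$ implies that $P$ is
Hermitian and $[u,y]=0$.
\smallskip

By (\ref{invariance}) and (\ref{split}), $\xi=X(P)$ with $P$ Hermitian.
Choose a non-scalar Hermitian matrix $P_1$ that commutes with $P$, and put
$v=X(P_1)$. Then $u$, $\xi$ and $v$ commute, and $u,v$ are independent. Now
$Bv\in\fp$ and $[u,Bv]_\fh=[\xi,v]_\fh=0$, so $b=[u,Bv]=0$. Lemma
\ref{triple} gives $\cK(u,v)=-\frac34\ip{\Gamma c}{c}\leqq0$.

\subsection{The case $G/H=Sp(3)/\{\diag(z,z,q)\}$}

Take $s=\diag(1,1,-1)$. Then $\fp\cong\Hq^2$ is the standard module of the
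upper left $\mathfrak{sp}(2)$, and $\fs$ is a hyperplane in that
$\mathfrak{sp}(2)$. Let $u$ be a point where $E$ attains its maximum on the
unit sphere of $\fp$. By (\ref{split}) and the first and second derivative
tests, there is $\lambda>0$ with
$$
\xi=\lambda u,\qquad B\leqq\lambda\text{ on }\fp,\qquad
\Gamma\geqq\lambda^{-1}\text{ on }\fp.
$$
The centralizer of $u$ in $\mathfrak{sp}(2)$ has dimension $3$, so it
contains a nonzero vector $v\in\fs$. Lemma \ref{triple} applies to $u$ and
$v$. Since $Bv\in\fs$, we have $b\in\fp$ and $c=\lambda b$. Therefore
$$
\cK(u,v)\leqq\tfrac14\lambda|b|^2+\tfrac12\lambda|b|^2
-\tfrac34\lambda|b|^2=0.
$$

The two cases together give the following.

\begin{proposition}\label{prop-no}
Every reversible invariant Finsler metric on
$SU(4)/\{\diag(zA,z,\bar z^3)\}$ or on $Sp(3)/\{\diag(z,z,q)\}$ has a flag of
non-positive curvature.
\end{proposition}

Propositions \ref{prop-g2}, \ref{prop-s2s3} and \ref{prop-no} establish the
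three parts of Theorem \ref{main}. Corollary \ref{classification} then follows
from the results of \cite{XDHH}, \cite{XD2} and \cite{XZ} quoted in the
Introduction, because the last two spaces in (\ref{five}) have dimension $9$.

\begin{thebibliography}{XDHH}

\bibitem[AW]{AW} S. Aloff and N. R. Wallach, An infinite family of distinct
$7$--manifolds admitting positively curved Riemannian structures,
Bull. Amer. Math. Soc. {\bf 81} (1975), 93--97.

\bibitem[AD]{AD} J. C. \'Alvarez Paiva and C. E. Dur\'an, Isometric
submersions of Finsler manifolds, Proc. Amer. Math. Soc. {\bf 129} (2001),
2409--2417.

\bibitem[BCS]{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to
Riemann--Finsler Geometry}, Springer, 2000.

\bibitem[BB]{BB} L. B\'erard-Bergery, Les vari\'et\'es riemanniennes
homog\`enes simplement connexes de dimension impaire \`a courbure strictement
positive, J. Math. Pures Appl. {\bf 55} (1976), 47--67.

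\bibitem[B]{B} M. Berger, Les vari\'et\'es riemanniennes homog\`enes normales
simplement connexes \`a courbure strictement positive, Ann. Scuola Norm. Sup.
Pisa {\bf 15} (1961), 179--246.

\bibitem[HK]{HK} W.-Y. Hsiang and B. Kleiner, On the topology of positively
curved $4$--manifolds with symmetry, J. Differential Geom. {\bf 29} (1989),
615--621.

\bibitem[Hu]{Hu} L. Huang, On the fundamental equations of homogeneous
Finsler spaces, Differential Geom. Appl. {\bf 40} (2015), 187--208.

\bibitem[HM]{HM} L. Huang and X. Mo, On the flag curvature of a class of
Finsler metrics produced by the navigation problem, Pacific J. Math.
{\bf 277} (2015), 149--168.

\bibitem[HT]{HT} J. Huizenga and K. Tapp, Invariant metrics with nonnegative
curvature on $SO(4)$ and other Lie groups, Michigan Math. J. {\bf 55} (2007),
609--630.

\bibitem[ST]{ST} L. Schwachh\"ofer and K. Tapp, Homogeneous metrics with
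nonnegative curvature, J. Geom. Anal. {\bf 19} (2009), 929--943.

\bibitem[Wa]{Wa} N. R. Wallach, Compact homogeneous Riemannian manifolds with
strictly positive curvature, Ann. of Math. {\bf 96} (1972), 277--295.

\bibitem[WZ]{WZ} B. Wilking and W. Ziller, Revisiting homogeneous spaces with
positive curvature, J. Reine Angew. Math. {\bf 738} (2018), 313--328.

\bibitem[XD1]{XD1} M. Xu and S. Deng, Normal homogeneous Finsler spaces,
Transform. Groups {\bf 22} (2017), 1143--1183.

\bibitem[XD2]{XD2} M. Xu and S. Deng, Towards the classification of
odd-dimensional homogeneous reversible Finsler spaces with positive flag
curvature, Ann. Mat. Pura Appl. {\bf 196} (2017), 1459--1488.

\bibitem[XDHH]{XDHH} M. Xu, S. Deng, L. Huang and Z. Hu, Even-dimensional
homogeneous Finsler spaces with positive flag curvature, Indiana Univ. Math.
J. {\bf 66} (2017), 949--972.

\bibitem[XW1]{XW1} M. Xu and J. A. Wolf, Killing vector fields of constant
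length on Riemannian normal homogeneous spaces, Transform. Groups {\bf 21}
(2016), 871--902.

\bibitem[XW2]{XW2} M. Xu and J. A. Wolf, $Sp(2)/U(1)$ and a positive
curvature problem, Differential Geom. Appl. {\bf 42} (2015), 115--124.

\bibitem[XZ]{XZ} M. Xu and W. Ziller, Reversible homogeneous Finsler metrics
with positive flag curvature, Forum Math. {\bf 29} (2017), 1213--1226.

\end{thebibliography}

\end{document}
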